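\documentclass{article}

\title{A short proof of the Komj\'ath--Shelah theorem\\ on scattered order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\phi{\varphi}
\newcommand\cf{{\rm cf}}
\newcommand\rk{{\rm rk}}
\newcommand\qed{\hfill\rule{5pt}{5pt}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of the theorem of Komj\'ath and Shelah that
for each scattered type $\phi$ and each cardinal $\mu$ some scattered type
$\psi$ satisfies $\psi\to[\phi]^1_{\mu,\aleph_0}$.
\end{abstract}

When a sufficiently large ordinal is colored with $\mu$ colors, one of the
color classes contains a copy of a prescribed ordinal. The corresponding
assertion for scattered order types is false, already for countably many
colors. Komj\'ath and Shelah \cite{ks} proved that it becomes true, for
every $\mu$, if the copy is allowed to use countably many of the colors.

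Their proof rests on a partition theorem for the tree of finite decreasing
sequences of ordinals, obtained by ranking the nodes and repeatedly thinning
out systems of finite-height trees. They then represent scattered types by
finitely supported functions and transfer the result from trees to these
orders. The proof of the tree theorem is recalled by V\"a\"an\"anen and
Veli\v{c}kovi\'c in \cite{vv}. The extensions to colorings of $n$-tuples by
Gruenhut and Shelah \cite{gs}, and to $\kappa$-scattered orders by
Lambie-Hanson and Weinert \cite{lw}, both rely on that theorem.

The proof below needs neither the tree theorem nor the representation, only
Hausdorff's description of the scattered types and the pigeonhole principle.
We let the type to be found depend on the countable set of colors in which
it is to be found. Unbalanced relations of this sort are a familiar device
in Ramsey theory, and here they let us break a counterexample down along
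Hausdorff's decomposition (Lemma~2). The idea of the last step is taken from
\cite{ks}: one follows a rank for every countable choice of colors at once,
and finally looks at the colors that the construction itself has produced.

\medskip
\noindent{\bf Notation.}
We work in ZFC. All orders are linear, and finite sets count as countable.
The reverse of a type $\rho$ is $\rho^*$, and $\psi\cdot\rho$ arises from
$\rho$ by replacing each point with a copy of $\psi$.

Given a coloring $f:S\to\mu$ and a set $X\subseteq\mu$, we call a subset of
$S$ {\em $X$-colored} if $f$ maps it into $X$. The relation
$\psi\to[\phi]^1_{\mu,\aleph_0}$ says that whenever an ordered set of type
$\psi$ is colored with $\mu$ colors, it contains an $X$-colored copy of
$\phi$ for some countable $X\subseteq\mu$.

\medskip
A type is {\em scattered} if the rationals do not embed into it. We use
Hausdorff's theorem (\cite{haus}, see also \cite[Chapter 5]{rosen}):
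{\em the nonzero scattered types form the least class that contains $1$ and
is closed under sums indexed by $\delta$ or by $\delta^*$, for all ordinals
$\delta>0$.}

Generate this class in transfinitely many stages, starting with $1$ and
forming at each later stage all such sums of types from earlier stages. Let
the {\em rank} $\rk(\sigma)$ be the first stage at which $\sigma$ appears.
Thus every scattered $\sigma\neq 0,1$ is a sum, indexed by some $\delta$ or
$\delta^*$, of nonzero scattered types of smaller rank.

\medskip
We begin with a well known form of the pigeonhole principle.

\medskip
\noindent{\bf Lemma 1.}
{\em Let $\lambda$ be an infinite cardinal. If an ordered set of type
$\lambda\cdot\lambda^*$ is divided into fewer than $\cf(\lambda)$ classes,
then one class contains both a copy of $\lambda$ and a copy of $\lambda^*$.}

\medskip
\noindent{\bf Proof.}
The set consists of intervals of type $\lambda$, arranged in type
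$\lambda^*$. For each interval select a class that meets it in $\lambda$
points. Some class is selected for $\lambda$ intervals, and this class is
as required.
\qed

\medskip
From now on $\mu$ is an infinite cardinal and $\phi$ is a nonzero scattered
type. Let $C$ be the set of countable subsets of $\mu$, and let $T$ be the
set of nonzero types that embed into $\phi$. For each $\sigma\in T$ other
than $1$, fix a decomposition into types of smaller rank as above, and call
its terms the {\em parts} of $\sigma$. They belong to $T$. We regard $1$ as
a sum of one term, so its only part is $1$.

A {\em target} is a function $t:C\to T$. We write $\psi\to t$ if, whenever
an ordered set of type $\psi$ is colored with $\mu$ colors, it contains an
$X$-colored copy of $t(X)$ for some $X\in C$. The target $t$ is {\em good}
if $\psi\to t$ for some scattered $\psi$, and {\em bad} otherwise. A
{\em reduction} of $t$ is a target $t'$ such that $t'(X)$ is a part of
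$t(X)$ for every $X\in C$.

\medskip
\noindent{\bf Lemma 2.}
{\em If all reductions of a target $t$ are good, then $t$ is good.}

\medskip
\noindent{\bf Proof.}
The reductions of $t$ form a set. Choose for each of them a scattered type
witnessing that it is good, and let $\psi$ be a well ordered sum of the
chosen types. Then $\psi$ is scattered and $\psi\to t'$ for every
reduction $t'$. This has the following consequence.

\begin{itemize}
\item[$(*)$] If an ordered set $B$ of type $\psi$ is colored with $\mu$
colors, then there is an $X\in C$ such that {\em every} part of $t(X)$ has
an $X$-colored copy in $B$.
\end{itemize}

\noindent
Indeed, otherwise we could choose for each $X\in C$ a part $t'(X)$ of $t(X)$
with no $X$-colored copy in $B$, and this would contradict $\psi\to t'$.

Take an infinite cardinal $\lambda$ such that $\cf(\lambda)>|C|$ and
$\lambda\geq\delta$ whenever $\delta$ or $\delta^*$ indexes one of the fixed
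decompositions. The type $\psi\cdot(\lambda\cdot\lambda^*)$ is scattered,
and we claim that
\[
      \psi\cdot(\lambda\cdot\lambda^*)\to t .
\]
Let a set of this type be colored with $\mu$ colors. It consists of blocks
of type $\psi$, arranged in type $\lambda\cdot\lambda^*$. Label each block
with a set $X$ given by $(*)$. By Lemma~1, a single $X$ labels both an
increasing and a decreasing $\lambda$-sequence of blocks. The decomposition
of $t(X)$ is indexed by $\delta$ or $\delta^*$ for some $\delta\leq\lambda$,
so we can find blocks labeled $X$ that are ordered like this index set.
In each of them take an $X$-colored copy of the corresponding part of
$t(X)$. The union of these copies is an $X$-colored copy of $t(X)$.
\qed

\medskip
\noindent{\bf Theorem} (Komj\'ath--Shelah){\bf .}
{\em For every scattered order type $\phi$ and every cardinal $\mu$, some
scattered order type $\psi$ satisfies
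\[
      \psi\to[\phi]^1_{\mu,\aleph_0}.
\]}

\noindent{\bf Proof.}
If $\phi=0$ or $\mu$ is finite, take $\psi=\phi$. Otherwise we have to show
that the target $t_0$ with constant value $\phi$ is good. Suppose that it is
bad. By Lemma~2 there are bad targets $t_0,t_1,t_2,\dots$ such that each
$t_{n+1}$ is a reduction of $t_n$.

Since $t_n$ is bad, the relation $1\to t_n$ fails. Let $c_n<\mu$ be the
color of the single point in a coloring that witnesses this. Then
\[
      t_n(X)\neq 1 \qquad\mbox{whenever } c_n\in X\in C .
\]
Now put $X=\{c_n:n<\omega\}$. For every $n$ we have $t_n(X)\neq 1$, and
$t_{n+1}(X)$ is a part of $t_n(X)$. Hence
\[
      \rk(t_0(X))>\rk(t_1(X))>\rk(t_2(X))>\cdots,
\]
which is impossible.
\qed

\medskip
The argument also bounds the size of $\psi$.

\medskip
\noindent{\bf Corollary.}
{\em If $\phi$ and $\mu$ are infinite, then $\psi$ can be chosen of
cardinality at most $\lambda=|\phi|^{\nu}$, where $\nu=\mu^{\aleph_0}$.}

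\medskip
For comparison, the type constructed in the arXiv version of \cite{ks} has
cardinality at least $\lambda^{++}$.

\medskip
\noindent{\bf Proof.}
Hausdorff's theorem remains true if $\delta$ ranges only over the nonzero
cardinals, finite ones included. Indeed, an ordinal $\delta$ that is not a
cardinal splits into consecutive nonempty intervals of type less than
$\delta$, two of them if $\delta$ is a successor and a
$\cf(\delta)$-sequence of them if $\delta$ is a limit. So, by induction on
$\delta$, a class closed under the restricted sums is closed under sums
indexed by $\delta$ and by $\delta^*$.

Define ranks and parts using the restricted sums. As parts are nonzero, each
fixed decomposition now has length $\delta\leq|\phi|\leq\lambda$. Since
$|C|=\nu$, a target has at most $|\phi|^\nu=\lambda$ reductions. Also
$\lambda^\nu=\lambda$, so $\cf(\lambda)>|C|$ by K\"onig's theorem.

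Now call $t$ good only if $\psi\to t$ for some scattered $\psi$ of
cardinality at most $\lambda$. The proof of Lemma~2 can be carried out with
this $\lambda$, and both $\psi$ and $\psi\cdot(\lambda\cdot\lambda^*)$ in it
then have cardinality at most $\lambda$. Thus Lemma~2 holds for the new
notion, and the proof of the Theorem applies without change.
\qed

\end{document}
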